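\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\cp}{\operatorname{CP}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{The Approximation Threshold of Norm Multiway Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Norm Multiway Cut, we split a graph into $k$ parts, one for each of $k$ terminals, and pay a monotonic norm of the vector of their edge boundaries. We determine the approximability of this problem for every fixed $k$ and every monotonic norm. Let $\gamma$ be the integrality gap of the natural convex relaxation. We give a deterministic polynomial-time $(\gamma+\eps)$ approximation algorithm and prove that a $(\gamma-\eps)$ approximation is NP-hard. The hardness proof is a reduction from the Uniform Sparsest Cut instances recently constructed by OpenAI.

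We also compute the threshold. For Min-Max Multiway Cut, it is exactly $k/2$. For $\ell_p$-norm Multiway Cut with $p>1$, it is $\frac12k^{1-1/p}+O_p(1)$. For an arbitrary monotonic norm, it is $\kappa/2\pm O(1+\log\kappa)$, where $\kappa$ is an explicit parameter of the norm. The previous lower bound for $\ell_p$ norms was $k^{1-1/p-\eps}$, and it assumed the Small Set Expansion Hypothesis.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph on $n$ vertices with non-negative edge weights $w$ and terminals $T=\{t_1,\dots,t_k\}$, where $k\ge2$. A \emph{multiway cut} is a partition $P=(P_1,\dots,P_k)$ of $V$ with $t_i\in P_i$. We write $\delta(S)$ for the weight of the edges leaving a set $S$, and $\bd(P)=(\delta(P_1),\dots,\delta(P_k))$.

Minimizing $\norm{\bd(P)}_1$ is the classic Multiway Cut problem of Dahlhaus, Johnson, Papadimitriou, Seymour, and Yannakakis~\cite{DJPSY94}. Its approximability is governed by the linear program of C\u{a}linescu, Karloff, and Rabani~\cite{CKR00}. Karger, Klein, Stein, Thorup, and Young~\cite{KKSTY04} showed that there exist geometric rounding schemes whose ratio approaches the integrality gap. Manokaran, Naor, Raghavendra, and Schwartz~\cite{MNRS08} showed that beating the gap is as hard as Unique Games (see also Ene, Vondr\'ak, and Wu~\cite{EVW13}). For large $k$, the gap lies between $1.2325$~\cite{CM26} and $1.2787$~\cite{BHPZ26}.

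No such characterization was known for other norms. Svitkina and Tardos~\cite{ST04} introduced Min-Max Multiway Cut, whose objective is $\norm{\bd(P)}_\infty$. Bansal, Feige, Krauthgamer, Makarychev, Nagarajan, Naor, and Schwartz~\cite{BFK14} approximated it within $O(\sqrt{\log n\log k})$. Chandrasekaran and Wang~\cite{CW21} introduced the $\ell_p$ version and gave $O(\log^{3/2}n\log^{1/2}k)$ and $O(k^{1-1/p})$ approximations. Carlson, Jafarov, Makarychev, Makarychev, and Shan~\cite{CJMMS23} improved the first bound to $O(\log^{1/2}n\log^{1/2+1/p}k)$. They also introduced Norm Multiway Cut, where the objective is $\norm{\bd(P)}$ for an arbitrary monotonic norm, and approximated it within $\sqrt{\log n}\log^{O(1)}k$ given suitable oracles. On the hardness side, a $k^{1-1/p-\eps}$ approximation for $\ell_p$ is ruled out by the Small Set Expansion Hypothesis~\cite{BFK14,CW21}, which remains open.

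These algorithms avoid the natural relaxation, because its integrality gap on a star is $k/2$ for $\ell_\infty$~\cite{ST04} and $\Omega(k^{1-1/p})$ for $\ell_p$~\cite{CW21}. We show that, for every fixed number of terminals, this relaxation is nevertheless optimal.

\subsection{Our Results}

A norm is \emph{monotonic} if $\norm{a}\le\norm{b}$ whenever $|a_i|\le|b_i|$ for all $i$. Let $e_1,\dots,e_k$ be the standard basis of $\bbR^k$, and let $\Delta_k$ be its convex hull.

\begin{definition}
A \emph{fractional solution} is a map $x:V\to\Delta_k$ with $x(t_i)=e_i$. Its \emph{boundary vector} $y\in\bbR^k$ is given by
\[
y_i=\sum_{(u,v)\in E}w(u,v)\,|x_i(u)-x_i(v)|.
\]
Let $\cp$ be the minimum of $\norm{y}$ over fractional solutions, and let $\opt$ be the minimum of $\norm{\bd(P)}$ over multiway cuts. The \emph{integrality gap} $\gamma$ of a monotonic norm on $\bbR^k$ is the least number such that $\opt\le\gamma\cdot\cp$ for all instances with $k$ terminals.
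\end{definition}

Our main theorem says that $\gamma$ is the approximation threshold.

\begin{theorem}\label{thm:main}
Fix $k$ and a monotonic norm on $\bbR^k$ with integrality gap $\gamma$.
\begin{enumerate}
\item For every $\eps>0$, there is a deterministic polynomial-time algorithm that finds a multiway cut of cost at most $(\gamma+\eps)\cp$.
\item For every $\rho$ with $1\le\rho<\gamma$, it is NP-hard to approximate Norm Multiway Cut within a factor of $\rho$.
\end{enumerate}
\end{theorem}

Part 2 holds more generally for labeling problems with vector-valued costs (Theorem~\ref{thm:labeling}). All our NP-hardness results rely on the constant-factor hardness of Uniform Sparsest Cut, proved in a recent preprint of OpenAI~\cite{OAI26}. We use it as a black box and state it as Theorem~\ref{thm:usc}. Our algorithms do not depend on it.

Next, we compute $\gamma$. For the $\ell_\infty$ norm, we find its exact value.

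\begin{theorem}\label{thm:minmax}
Min-Max Multiway Cut has a deterministic $k/2$ approximation algorithm that runs in time polynomial in $n$ and $k$. For every fixed $k\ge3$ and every $\rho$ with $1\le\rho<k/2$, approximating it within a factor of $\rho$ is NP-hard.
\end{theorem}

For a general monotonic norm, the threshold is determined up to lower-order terms by
\[
\kappa=\min_j\norm{e_j}\cdot\max_{a\ne0}\frac{\norm{a}_1}{\norm{a}}.
\]
We always have $1\le\kappa\le k$. For the $\ell_p$ norm, $\kappa=k^{1-1/p}$.

\begin{theorem}\label{thm:values}
For every monotonic norm,
\[
\frac{\kappa-1}{2}\le\gamma\le\frac{\kappa}{2}+\ln\kappa+2.
\]
For the $\ell_p$ norm with $1<p<\infty$,
\[
\frac{k^{1-1/p}}{2}\le\gamma\le\frac{k^{1-1/p}}{2}+\frac{\pi/p}{\sin(\pi/p)}.
\]
The upper bounds are achieved by a rounding procedure that runs in time polynomial in $n$ and $k$ and only needs to evaluate the norm.
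\end{theorem}

This yields a dichotomy when $k$ is part of the input.

\begin{corollary}\label{cor:dichotomy}
Assume that $\mathrm{P}\ne\mathrm{NP}$. Consider a family of monotonic norms, one for each $k$, that can be evaluated in polynomial time. Norm Multiway Cut has a constant-factor approximation for this family if and only if $\kappa$ is bounded on it. In particular, $\ell_p$-norm Multiway Cut has one only for $p=1$.
\end{corollary}

We do not determine the best ratio as a function of $n$ when $k$ grows. We do show that lowering the exponent $1/2$ of $\log n$ in~\cite{BFK14,CJMMS23} would improve, in quasi-polynomial time, on the guarantee of Arora, Rao, and Vazirani~\cite{ARV09} (Theorem~\ref{thm:arv}).

\subsection{Proof Overview}

Like those in~\cite{BFK14,CW21,CJMMS23}, our algorithms consist of a covering procedure and an uncrossing procedure. Our covers have exactly one set for each terminal, so uncrossing loses nothing. For the explicit bounds, we build the cover from level sets of the fractional solution.

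Matching the integrality gap takes more work. The known rounding schemes for Multiway Cut bound the expected boundaries, and this says little about a non-linear objective. On a star, giving the center to a random terminal makes every expected boundary less than $2$, yet some part always has boundary $k-1$. Nor can we snap the fractional solution to a grid and solve the resulting constant-size instance, since snapping can increase the fractional cost by a constant factor.

Instead, we apply the definition of $\gamma$ to an auxiliary instance, which is used only in the analysis. Its fractional cost is almost that of the input. It has extra edges that force its optimal solution $P$ to be constant on the cells of a grid, except on a set of tiny measure. So we can guess $P$ approximately. Minimum cut computations turn the guess into sets $R_1,\dots,R_k$ that have small boundaries and cover all of the graph except a set $Z$ of tiny measure.

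The set $Z$ cannot be ignored, as it may contain the center of the star. We can afford to contract it into a constant number of vertices and then guess their labels. However, contracting $Z$ changes $P$, which changes the guess and hence $Z$. We break this circularity by using guesses at several accuracies. For each coarse guess, we fix in advance one near-cover $R$ of much higher accuracy, and we contract all of their uncovered sets at once. By the pigeonhole principle and submodularity, one of these near-covers satisfies $\delta(R_i\cup P_i)\le\delta(P_i)+O(\eps)$ for every $i$. It can therefore be completed to a cheap cover.

For hardness, we take a gap instance and replace each non-terminal vertex with a copy of a graph $H$, which is a Cartesian power of a hard Sparsest Cut instance. In the NO case, $H$ is too expensive to split, so each copy behaves like one vertex, and we pay the integral optimum. In the YES case, $H$ splits almost for free into $q$ nearly equal pieces, so a copy can simulate a fractional vertex. The reduction does not know the pieces. It does know automorphisms of $H$ that permute them in any prescribed way, and this is enough to connect the copies according to the fractional solution.

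\section{Min-Max and \texorpdfstring{$\ell_p$}{lp}-norm Multiway Cut}\label{sec:explicit}

In this section, we prove Theorem~\ref{thm:values} and the algorithmic part of Theorem~\ref{thm:minmax}. We say that a set $S$ is \emph{$i$-isolating} if $S\cap T=\{t_i\}$. A \emph{family} is a tuple $S=(S_1,\dots,S_k)$ in which each $S_i$ is $i$-isolating. A family is a \emph{cover} if $\bigcup_iS_i=V$. We use the notation $\bd(S)$ for families too.

\subsection{Uncrossing Procedure}

The following standard lemma (see~\cite{ST04,CE11,CW21}) shows that it suffices to find a cheap cover.

\begin{lemma}\label{lem:uncross}
Given a cover $S$, we can find in polynomial time a multiway cut $P$ with $\delta(P_i)\le\delta(S_i)$ for all $i$.
\end{lemma}
\begin{proof}
Go through the pairs $i<j$. Since $\delta(S_i\setminus S_j)+\delta(S_j\setminus S_i)\le\delta(S_i)+\delta(S_j)$, we can remove $S_i\cap S_j$ from one of the two sets without increasing its boundary. The result is again a cover. Sets only shrink, so at the end they are pairwise disjoint.
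\end{proof}

\subsection{Covering Procedures}

Fix a fractional solution $x$ with boundary vector $y$, and let $\Lambda=\norm{y}_1/2$. For $\theta\in(0,1]$, the level set $A_i(\theta)=\{v:x_i(v)\ge\theta\}$ is $i$-isolating. Only the at most $nk$ thresholds of the form $x_i(v)$ need to be considered by an algorithm. For every $f:V\to[0,1]$, we have
\begin{equation}\label{eq:coarea}
\int_0^1\delta(\{v:f(v)\ge\theta\})\,d\theta=\sum_{(u,v)\in E}w(u,v)\,|f(u)-f(v)|.
\end{equation}
In particular, $\int_0^1\delta(A_i(\theta))\,d\theta=y_i$. Points $a,b\in\Delta_k$ satisfy $\norm{a-b}_\infty\le\norm{a-b}_1/2$, and so $y_i\le\Lambda$.

\begin{lemma}\label{lem:minmax}
We can find in polynomial time a cover in which every set has boundary at most $\Lambda$.
\end{lemma}
\begin{proof}
Let $C_i$ be a level set of $x_i$ with the smallest boundary, and let $c_i=\delta(C_i)$. Then $c_i\le y_i\le\Lambda$. Let $S_i$ be the largest level set of $x_i$ whose boundary is at most $\Lambda$. If $S_1,\dots,S_k$ cover $V$, we return them.

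Otherwise, take an uncovered vertex $v$ and let $a=x(v)$. For $0<\theta\le a_i$, the set $A_i(\theta)$ contains $v$. So it is strictly larger than $S_i$, and its boundary exceeds $\Lambda$. Hence $y_i\ge a_i\Lambda+(1-a_i)c_i$. Choose $j$ with the largest $c_j$. Summing over $i$ and using $\sum_ia_i=1$, we get
\[
2\Lambda\ge\Lambda+\sum_ic_i-\sum_ia_ic_i\ge\Lambda+\sum_{i\ne j}c_i.
\]
Thus the $j$-isolating set $V\setminus\bigcup_{i\ne j}C_i$ has boundary at most $\sum_{i\ne j}c_i\le\Lambda$. We return it together with the sets $C_i$ for $i\ne j$.
\end{proof}

Since $\Lambda\le\frac k2\norm{y}_\infty$, Lemmas~\ref{lem:uncross} and~\ref{lem:minmax} give a $k/2$ approximation for Min-Max Multiway Cut.

For other norms, we use threshold rounding in the spirit of~\cite{CKR00,CE11}. Fix an index $j$ that minimizes $\norm{e_j}$. For $\theta\in(0,1]$, define a cover $S(\theta)$ as follows. For $i\ne j$, let $S_i(\theta)$ be a set with the smallest boundary among the sets $A_i(\theta')$ with $0<\theta'\le\theta$. Let $S_j(\theta)=V\setminus\bigcup_{i\ne j}A_i(\theta)$. This is a cover because $S_i(\theta)\supseteq A_i(\theta)$ for $i\neq j$. Applying~\eqref{eq:coarea} to $x_i$ and to $\max_{i\ne j}x_i$, we obtain
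\begin{equation}\label{eq:threshold}
\delta(S_i(\theta))\le\frac{y_i}{\theta}\quad\text{for }i\ne j,\qquad\qquad\int_0^1\delta(S_j(\theta))\,d\theta\le\Lambda.
\end{equation}
The procedure returns the cheapest of these covers.

\begin{lemma}\label{lem:threshold}
The returned cover costs at most $(\kappa/2+\ln\kappa+2)\norm{y}$. For the $\ell_p$ norm with $1<p<\infty$, it costs at most $\bigl(\kappa/2+\frac{\pi/p}{\sin(\pi/p)}\bigr)\norm{y}$.
\end{lemma}
\begin{proof}
If $y=0$, the cost is zero by~\eqref{eq:threshold}. Otherwise, scale the weights so that $\norm{y}=1$. Then $\norm{e_j}\Lambda\le\kappa/2$. Let $\rho$ be the cost of the returned cover. We may assume that $\rho\ge1$.

By the triangle inequality and monotonicity, $\rho\le\norm{e_j}\,\delta(S_j(\theta))+1/\theta$ for every $\theta$. Therefore
\[
\frac\kappa2\ge\int_{1/\rho}^1\Bigl(\rho-\frac1\theta\Bigr)d\theta=\rho-1-\ln\rho.
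\]
The right-hand side increases with $\rho$. The number $\rho_0=\kappa/2+\ln\kappa+2$ is at most $2.5\kappa<e\kappa$, so $\rho_0-1-\ln\rho_0\ge\kappa/2$. Hence $\rho\le\rho_0$.

For the $\ell_p$ norm, we have $\rho^p\le\delta(S_j(\theta))^p+\theta^{-p}$. Let $g(s)=\max(0,1-s^{-p})^{1/p}$. Then $\delta(S_j(\theta))\ge\rho\,g(\rho\theta)$, and so
\[
\frac\kappa2\ge\int_0^\rho g(s)\,ds\ge\rho-\int_0^\infty(1-g(s))\,ds=\rho-\int_0^1(1-u^p)^{-1/p}\,du=\rho-\frac{\pi/p}{\sin(\pi/p)}.
\]
The first equality computes the area between the graph of $g$ and the line $u=1$ by horizontal slices. The second is Euler's beta integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
The upper bounds follow from Lemmas~\ref{lem:uncross} and~\ref{lem:threshold}. For the lower bounds, we use a weighted version of the star from~\cite{ST04,CW21}. Join a center to each $t_i$ by an edge of weight $a_i\ge0$, and let $s=\norm{a}_1$. Placing the center at $a/s$ gives $y_i=2a_i(1-a_i/s)$. A multiway cut that puts the center in $P_j$ has $\delta(P_j)=s-a_j$.

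Let $a\ge0$ attain the maximum in the definition of $\kappa$. Then $\cp\le2\norm{a}$, and
\[
\opt\ge\min_j\,(s-a_j)\norm{e_j}\ge s\min_j\norm{e_j}-\norm{a}=(\kappa-1)\norm{a}.
\]
For the $\ell_p$ norm, take $a=(1,\dots,1)$. Then $\cp\le2(1-1/k)k^{1/p}$ and $\opt\ge k-1$, so $\gamma\ge k^{1-1/p}/2$.
\end{proof}

The last computation also applies to $p=\infty$. Together with Lemma~\ref{lem:minmax}, it shows that $\gamma=k/2$ for the $\ell_\infty$ norm.

\section{Norm Multiway Cut}\label{sec:optimal}

In this section, we prove Part 1 of Theorem~\ref{thm:main}. We describe the covering procedure in Section~\ref{sec:covering} and analyze it in Sections~\ref{sec:aux} and~\ref{sec:analysis}.

A fixed monotonic norm is within a factor of $1+\eps$ of a monotonic norm whose unit ball is a rational polytope. For such a norm, the relaxation is a linear program. So we may assume that we can evaluate the norm and that we have an optimal fractional solution $x$ with boundary vector $y$.

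Scale the norm so that $\norm{z}\le\norm{z}_1\le K\norm{z}$ for all $z$, where $K$ is a constant. If $y=0$, Lemma~\ref{lem:minmax} gives a cover of cost zero. Otherwise, scale the weights so that $\norm{y}_1=1$. Then
\[
\mu(v)=\frac12\sum_{u:(u,v)\in E}w(u,v)\,\norm{x(u)-x(v)}_1
\]
is a probability measure on $V$. We prove the following lemma.

\begin{lemma}\label{lem:main}
Let $1/\eps\ge3$ be a fixed integer. Algorithm~\ref{alg:covering} runs in polynomial time and returns a cover $S$ with $\norm{\bd(S)}\le\gamma(\norm{y}+3\eps)+7\eps$.
\end{lemma}

Since $\norm{y}\ge1/K$, Part 1 of Theorem~\ref{thm:main} follows by uncrossing this cover and rescaling $\eps$.

\subsection{Covering Procedure}\label{sec:covering}

\paragraph{Grids.}
Let $1/\sigma$ be an integer and let $s\in[0,\sigma)$. The \emph{$\sigma$-grid with shift $s$} is the partition of $V$ in which $u$ and $v$ share a cell if $\lfloor(x_i(u)+s)/\sigma\rfloor=\lfloor(x_i(v)+s)/\sigma\rfloor$ for all $i$. It has at most $(1/\sigma+1)^k$ cells, and vertices in one cell satisfy $\norm{x(u)-x(v)}_1\le k\sigma$. As $s$ varies, we get at most $nk+1$ different partitions. A uniformly random shift separates $u$ and $v$ with probability at most $\norm{x(u)-x(v)}_1/\sigma$.

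\paragraph{Parameters.}
Let $B\ge2\gamma K$ be an integer. By Theorem~\ref{thm:values}, we can take $B=\lceil5kK\rceil$, so the algorithm need not know $\gamma$. Let $L=B/\eps$ and $M_0=1$. For $m\ge0$, define
\[
\sigma_m=\frac{\eps^2}{(L+1)kBM_m},\qquad N_m=k^{(1/\sigma_m+1)^k},\qquad M_{m+1}=\frac{2kL(B+1)N_m}{\eps}.
\]
Note that $M_{m+1}\ge M_m$. Finally, let
\[
W=\sum_{m=0}^L\frac{BM_m}{\eps}+(B+1)\sum_{m=0}^{L-1}N_m,\qquad\sigma^*=\frac{\eps}{kW}.
\]
These parameters depend only on $k$, $K$, and $\eps$. Their dependence on $1/\eps$ is of tower type, and we make no attempt to improve it.

\paragraph{Guesses and candidates.}
A \emph{labeling} is an arbitrary map $Q:V\to[k]$. We view multiway cuts as labelings. A \emph{guess at level $m$} is a labeling that is constant on the cells of the $\sigma_m$-grid with shift $0$. There are at most $N_m$ such guesses. For a labeling $Q$ and a family $R$, define
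\[
F_m(Q,R)=\sum_{i=1}^k\delta(R_i)+M_m\cdot\mu\bigl(\{v:v\notin R_{Q(v)}\}\bigr),\qquad\Phi_m(Q)=\min_RF_m(Q,R).
\]
This minimization splits into $k$ minimum cut problems. To find $R_i$, join $t_i$ to every other vertex $v$ with $Q(v)=i$ by an extra edge of weight $M_m\mu(v)$, and separate $t_i$ from the other terminals. For every level $1\le m\le L$ and every guess $Q$ at that level, we compute one minimizer. We call these families \emph{candidates}.

Let $Z(R)=V\setminus\bigcup_iR_i$ be the set left uncovered by a family $R$. It contains no terminals. The algorithm tries to complete each candidate to a cover by guessing the labels of $Z(R)$, cell by cell.

\begin{algorithm}[ht]
\caption{Covering Procedure for Norm Multiway Cut}\label{alg:covering}
\begin{algorithmic}
\STATE Compute all candidates.
\FOR{every candidate $R$, every shifted $\sigma^*$-grid, and every labeling $Y$ that is constant on its cells}
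\STATE For each $i$, let $S_i$ be an $i$-isolating set of minimum boundary containing $R_i\cup\{v\in Z(R):Y(v)=i\}$.
\STATE Record the cover $S=(S_1,\dots,S_k)$.
\ENDFOR
\RETURN the recorded cover with the smallest $\norm{\bd(S)}$.
\end{algorithmic}
\end{algorithm}

The algorithm performs $O(n)$ minimum cut computations, where the constant depends on $k$, $K$, and $\eps$.

\subsection{Auxiliary Instance}\label{sec:aux}

\begin{definition}
Let $0\le m<L$ and let $Q$ be a guess at level $m$. A candidate $R$ is \emph{stable for $(m,Q)$} if
\begin{enumerate}
\item $F_m(Q,R)\le\Phi_m(Q)+5\eps$,
\item $\delta(Z(R))\le B+1$ and $\mu(Z(R))\le(B+1)/M_{m+1}$.
\end{enumerate}
\end{definition}

For each pair $(m,Q)$ that has a stable candidate, we \emph{select} exactly one. Let $Z$ be the union of the sets $Z(R)$ over the selected candidates. At most $N_m$ candidates are selected at level $m$, so
\begin{equation}\label{eq:Z}
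\mu(Z)\le\sum_{m=0}^{L-1}\frac{N_m(B+1)}{M_{m+1}}=\frac{\eps}{2k},\qquad\delta(Z)\le(B+1)\sum_{m=0}^{L-1}N_m.
\end{equation}

We build the auxiliary instance from $G$ in two steps.
\begin{enumerate}
\item For each $0\le m\le L$ and each cell of the $\sigma_m$-grid with shift $0$, add a new non-terminal vertex, called a \emph{level-$m$ hub}. Join it to every vertex $v$ of the cell by an edge of weight $BM_m\mu(v)/\eps$.
\item For each cell $C$ of a shifted $\sigma^*$-grid, contract $Z\cap C$ into one vertex.
\end{enumerate}
Since $Z$ contains no terminals, the result is an instance with $k$ terminals.

\begin{claim}\label{clm:aux}
For some shift of the $\sigma^*$-grid, the auxiliary instance has a fractional solution of cost at most $\norm{y}+3\eps$.
\end{claim}
\begin{proof}
Place each hub at $x(v)$ for some vertex $v$ of its cell. The hub edges increase the coordinates of $y$ by a total of at most $\sum_{m=0}^L(BM_m/\eps)\,k\sigma_m=\eps$.

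Now choose the shift at random, and move all vertices of each non-empty set $Z\cap C$ to the position of one of them. Every vertex moves by at most $k\sigma^*$ in $\ell_1$ distance. We bound the sum, over all coordinates, of the resulting increases in the boundary vector.
\begin{itemize}
\item By~\eqref{eq:Z}, the edges with exactly one endpoint in $Z$, including hub edges, have total weight at most $W$. They contribute at most $Wk\sigma^*=\eps$.
\item An edge $(u,v)$ inside $Z$ disappears if $u$ and $v$ share a cell. Otherwise, it contributes at most $2k\sigma^*w(u,v)$. So its expected contribution is at most $2k\,w(u,v)\norm{x(u)-x(v)}_1$. The sum over all such edges is at most $2k\mu(Z)\le\eps$.
\end{itemize}
Thus, for some shift, the new boundary vector is coordinate-wise at most $y+z$, where $z\ge0$ and $\norm{z}\le\norm{z}_1\le3\eps$.
\end{proof}

\subsection{Analysis of the Covering Procedure}\label{sec:analysis}

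Fix the shift from Claim~\ref{clm:aux}, and take an optimal multiway cut of the auxiliary instance. By the definition of $\gamma$, its cost is at most $\gamma(\norm{y}+3\eps)\le2\gamma$. So the sum of its boundaries is at most $B$. Let $P$ be the multiway cut that it induces on $G$. Then $P$ is constant on each set $Z\cap C$, and
\begin{equation}\label{eq:P}
\norm{\bd(P)}\le\gamma(\norm{y}+3\eps),\qquad\sum_i\delta(P_i)\le B.
\end{equation}
Let $Q^m$ be the guess that gives each vertex the label of its level-$m$ hub. The cut hub edges have weight at most $B$, so $M_m\,\mu(\{v:P(v)\ne Q^m(v)\})\le\eps$. Hence, for all $0\le m\le L$ and all families $R$,
\begin{equation}\label{eq:close}
|F_m(P,R)-F_m(Q^m,R)|\le\eps,\qquad|\Phi_m(P)-\Phi_m(Q^m)|\le\eps.
\end{equation}

\begin{claim}\label{clm:stable}
For some $0\le m<L$, there is a stable candidate for $(m,Q^m)$.
\end{claim}
\begin{proof}
The sequence $\Phi_m(P)$ is non-negative and non-decreasing in $m$, and $\Phi_m(P)\le F_m(P,P)\le B$. So there is $m<L$ with $\Phi_{m+1}(P)\le\Phi_m(P)+\eps$. Let $R$ be the candidate computed for $Q^{m+1}$ at level $m+1$. By~\eqref{eq:close},
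\begin{align*}
F_m(Q^m,R)&\le F_m(P,R)+\eps\le F_{m+1}(P,R)+\eps\le\Phi_{m+1}(Q^{m+1})+2\eps\\
&\le\Phi_{m+1}(P)+3\eps\le\Phi_m(P)+4\eps\le\Phi_m(Q^m)+5\eps.
\end{align*}
This is the first condition. The second condition follows from
\[
\delta(Z(R))+M_{m+1}\,\mu(Z(R))\le F_{m+1}(Q^{m+1},R)\le\Phi_{m+1}(P)+\eps\le B+1.\qedhere
\]
\end{proof}

Fix this $m$, and let $R$ be the candidate that was \emph{selected} for $(m,Q^m)$. It may differ from the candidate in the proof of Claim~\ref{clm:stable}, as it was chosen before $P$ was defined. We have $Z(R)\subseteq Z$. We show that adding $R$ to $P$ costs almost nothing.

\begin{claim}\label{clm:union}
$\sum_i\max\bigl(0,\;\delta(R_i\cup P_i)-\delta(P_i)\bigr)\le7\eps$.
\end{claim}
\begin{proof}
By stability and~\eqref{eq:close}, $F_m(P,R)\le\Phi_m(P)+7\eps$. Let $R'_i$ be whichever of $R_i$ and $R_i\cap P_i$ has the smaller boundary. Then $R'$ is a family. Since $P_i\setminus R'_i=P_i\setminus R_i$ for every $i$, the penalty terms in $F_m(P,R)$ and $F_m(P,R')$ are equal. Therefore
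\[
\sum_i\max\bigl(0,\;\delta(R_i)-\delta(R_i\cap P_i)\bigr)=F_m(P,R)-F_m(P,R')\le7\eps.
\]
By submodularity, $\delta(R_i\cup P_i)-\delta(P_i)\le\delta(R_i)-\delta(R_i\cap P_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Since $P$ is constant on each set $Z\cap C$, some labeling $Y$ is constant on the cells of our $\sigma^*$-grid and agrees with $P$ on $Z$. Consider the iteration of Algorithm~\ref{alg:covering} that uses $R$, this grid, and $Y$. Because $Z(R)\subseteq Z$, the $i$-isolating set $R_i\cup P_i$ contains $R_i\cup\{v\in Z(R):Y(v)=i\}$. So $\delta(S_i)\le\delta(R_i\cup P_i)$ for every $i$. By Claim~\ref{clm:union} and~\eqref{eq:P},
\[
\norm{\bd(S)}\le\norm{\bd(P)}+7\eps\le\gamma(\norm{y}+3\eps)+7\eps.\qedhere
\]
\end{proof}

\section{Hardness of Norm Multiway Cut}\label{sec:hardness}

In this section, we prove Part 2 of Theorem~\ref{thm:main}. We work with a larger class of problems, since the proof is the same.

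A \emph{norm labeling problem} is given by a label set $[k]$, a finite set of cost functions $f:[k]^{r}\to\mathbb{Q}_{\ge0}^d$ (the arity $r$ may depend on $f$), and a monotonic norm on $\bbR^d$. An instance has variables, some of which are pinned to labels, and weighted constraints. Each constraint applies a cost function to a tuple of distinct variables. The \emph{cost vector} of a labeling is the weighted sum of the values of all constraints. Its \emph{cost} is the norm of this vector.

A \emph{fractional solution} assigns a distribution on $[k]$ to each variable and a distribution on $[k]^r$ to each constraint. Pinned variables get point masses on their labels, and the marginals of each constraint's distribution must be the distributions of its variables. The cost vector is the weighted sum of the expected values of the constraints. We call a binary cost function $g$ an \emph{equality function} if $g(a,a')=0$ exactly when $a=a'$.

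\begin{theorem}\label{thm:labeling}
Consider a norm labeling problem that has an equality function, and let $\rho\ge1$. Suppose that some instance $I$ has a fractional solution of cost less than $\opt(I)/\rho$. Then approximating the problem within a factor of $\rho$ is NP-hard, even on instances with the same pinned variables as $I$.
\end{theorem}

For $d=1$, the analogous statement under the Unique Games Conjecture is due to~\cite{MNRS08,EVW13}. We follow their idea of replacing each variable with a cloud of copies tied by equality constraints. Their soundness analysis decodes a \emph{distribution} over labelings of $I$, which is not enough for a non-linear objective. Ours decodes a single labeling.

Below, $\nu(S)$ denotes the fraction of the vertices of a graph that lie in $S$. We use the following result.

\begin{theorem}[OpenAI~{\cite[Section 8]{OAI26}}, in the form of Bonnet~{\cite[Lemma 3]{Bon26}}]\label{thm:usc}
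Let $\eta=1/40000$. For every fixed integer $h\ge1$, there is a polynomial-time reduction that maps a 3-CNF formula to a graph $J$ with non-negative rational edge weights, such that the following holds.
\begin{itemize}
\item If the formula is satisfiable, then some set $S^*$ has $\eta\le\nu(S^*)\le1-\eta$ and $\delta_J(S^*)\le1$.
\item If the formula is unsatisfiable, then $\delta_J(S)\ge h\,\nu(S)(1-\nu(S))$ for every set $S$.
\end{itemize}
\end{theorem}

\subsection{Reduction from Uniform Sparsest Cut}

Let $J^t$ be the Cartesian power of $J$. Its vertices are the $t$-tuples of vertices of $J$. Two tuples are adjacent if they differ in one coordinate, along an edge $e$ of $J$, and the weight of this edge is $w_J(e)/|V(J)|^{t-1}$. A \emph{section} of a set $A\subseteq V(J^t)$ is a subset of $V(J)$ obtained by fixing all coordinates but one. The next claim is standard, and is also used in~\cite{Bon26}.

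\begin{claim}\label{clm:power}
If every section $S$ of $A$ has $\delta_J(S)\ge h\,\nu(S)(1-\nu(S))$, then $\delta_{J^t}(A)\ge h\,\nu(A)(1-\nu(A))$.
\end{claim}
\begin{proof}
Let $S_j$ be a random section in direction $j$. By the Efron--Stein inequality,
\[
\delta_{J^t}(A)=\sum_{j=1}^t\mathbf{E}\,\delta_J(S_j)\ge h\sum_{j=1}^t\mathbf{E}\Var(\mathbf{1}_{S_j})\ge h\Var(\mathbf{1}_A).\qedhere
\]
\end{proof}

\paragraph{The fractional solution.}
Fix $I$ as in Theorem~\ref{thm:labeling}, and write $\opt=\opt(I)$. Fractional solutions form a rational polytope. So there is a fractional solution whose probabilities are all multiples of $1/q$, for some integer $q\ge2$, and whose cost vector $\xi$ satisfies $\rho\norm{\xi}<\opt$.

For each variable $v$, fix a map $\phi_v:[q]\to[k]$ that sends the uniform distribution to the distribution of $v$. Consider a constraint on $(v_1,\dots,v_r)$. Its distribution is uniform on a list of $q$ tuples, possibly with repetitions. The $j$-th entries of these tuples are a rearrangement of $\phi_{v_j}(1),\dots,\phi_{v_j}(q)$. So there are permutations $\pi_1,\dots,\pi_r$ of $[q]$ such that, for a uniformly random $s\in[q]$, the tuple
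\begin{equation}\label{eq:local}
\bigl(\phi_{v_1}(\pi_1(s)),\dots,\phi_{v_r}(\pi_r(s))\bigr)
\end{equation}
has the distribution of the constraint. Fix such permutations for every constraint.

\paragraph{Parameters.}
Let $\eps>0$ be a small rational constant. Choose $m$ with $(1-\eta^q)^m\le\eps$, and let $t=qm$ and $\beta=\eps/t$. Let $g$ be the equality function. Cost vectors are non-negative, and all norms on $\bbR^d$ are equivalent. So there is a constant $c>0$ such that a labeling that violates $g$-constraints of total weight $\omega$ costs at least $c\omega$. Choose an integer $h\ge2\opt/(c\beta\eps)$. We can choose $h$ after $t$ because $\eta$ does not depend on $h$.

\paragraph{The construction.}
Given a formula, let $J$ be the graph from Theorem~\ref{thm:usc}, and let $H=J^t$. We view a vertex $b$ of $H$ as a $q\times m$ matrix of vertices of $J$. For a permutation $\pi$ of $[q]$, let $\pi b$ be the matrix obtained by moving row $s$ of $b$ to position $\pi(s)$, for every $s$. The new instance $I'$ is defined as follows.
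\begin{enumerate}
\item For every unpinned variable $v$ of $I$ and every $b\in V(H)$, it has a variable $(v,b)$. Pinned variables are kept as they are. For a pinned $v$, the notation $(v,b)$ stands for $v$.
\item For every constraint of $I$ on $(v_1,\dots,v_r)$ and every $b\in V(H)$, it has a \emph{copy} of this constraint on $((v_1,\pi_1b),\dots,(v_r,\pi_rb))$. The weight of the copy is the original weight divided by $|V(H)|$.
\item For every unpinned $v$ and every edge $(b,b')$ of $H$, it has a \emph{tie}, which is a $g$-constraint on $((v,b),(v,b'))$ of weight $\beta\,w_H(b,b')$.
\end{enumerate}
Since $t$ is a constant, the construction takes polynomial time. In the next two claims, the constants in $O(\cdot)$ depend only on $I$ and the problem.

\begin{claim}\label{clm:yes}
If the formula is satisfiable, then $\opt(I')\le\norm{\xi}+O(\eps)$.
\end{claim}
\begin{proof}
Say that a column of $b$ is \emph{marked} if exactly one of its entries lies in $S^*$, and that $b$ is \emph{good} if it has a marked column. A random column is marked with probability at least $\eta^q$. So at least a $1-\eps$ fraction of the matrices are good. For good $b$, let $\lambda(b)\in[q]$ be the position of the entry from $S^*$ in the first marked column. For other $b$, let $\lambda(b)=1$. (Labeling a tuple by its unique entry in a hidden set is an idea of Raghavendra and Steurer~\cite{RS10}.)

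Permuting rows does not change which columns are marked. So if $b$ is good, then $\pi b$ is good and $\lambda(\pi b)=\pi(\lambda(b))$. In particular, $\lambda(b)$ is uniform on $[q]$ for a random good $b$.

Give $(v,b)$ the label $\phi_v(\lambda(b))$. The copy of a constraint indexed by a good $b$ sees the tuple~\eqref{eq:local} with $s=\lambda(b)$. So these copies contribute at most $\xi$ to the cost vector, coordinate-wise. The remaining copies have total weight $O(\eps)$.

A tie is violated only if its edge changes an entry along an edge of $J$ that leaves $S^*$. Such edges of $H$ have total weight $t\,\delta_J(S^*)\le t$. So the violated ties have weight at most $\beta t=\eps$ for each variable of $I$.
\end{proof}

\begin{claim}\label{clm:no}
If the formula is unsatisfiable, then $\opt(I')\ge(1-O(\eps))\opt$.
\end{claim}
\begin{proof}
Take a labeling of $I'$. We may assume that its cost is at most $\opt$. Fix an unpinned variable $v$, and let $A_a$ be the set of all $b$ such that $(v,b)$ has label $a$. By Claim~\ref{clm:power}, the violated ties of $v$ have weight
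\[
\frac\beta2\sum_a\delta_H(A_a)\ge\frac{\beta h}{2}\sum_a\nu(A_a)(1-\nu(A_a))\ge\frac{\beta h}{2}\Bigl(1-\max_a\nu(A_a)\Bigr).
\]
This weight is at most $\opt/c$. By the choice of $h$, some label $a(v)$ has $\nu(A_{a(v)})\ge1-\eps$. Together with the pinned labels, the labels $a(v)$ form a labeling of $I$.

Consider a constraint of $I$ on $(v_1,\dots,v_r)$. Each map $b\mapsto\pi_jb$ is a bijection of $V(H)$. So at least a $1-r\eps$ fraction of its copies see the tuple $(a(v_1),\dots,a(v_r))$. All cost functions are non-negative. Hence the cost vector in $I'$ is coordinate-wise at least $1-O(\eps)$ times the cost vector of the labeling $a(\cdot)$ in $I$. The claim follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeling}]
Since $\rho\norm{\xi}<\opt$, for small enough $\eps$ the bound in Claim~\ref{clm:no} exceeds $\rho$ times the bound in Claim~\ref{clm:yes}. So a $\rho$ approximation decides satisfiability.
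\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
Norm Multiway Cut is the norm labeling problem in which the terminals are pinned, $d=k$, and the only cost function is $g(a,a')=e_a+e_{a'}$ for $a\ne a'$, with $g(a,a)=0$. This is an equality function.

Since $\rho<\gamma$, some instance has a fractional solution $x$ with $\rho\norm{y}<\opt$. For each edge $(u,v)$, put probability $\min(x_i(u),x_i(v))$ on the pair $(i,i)$, and couple the remaining mass arbitrarily. Then exactly one endpoint gets label $i$ with probability $|x_i(u)-x_i(v)|$. So we get a fractional solution of the labeling problem with cost vector $y$, and Theorem~\ref{thm:labeling} applies.
\end{proof}

Since $\gamma=k/2$ for the $\ell_\infty$ norm, this also completes the proof of Theorem~\ref{thm:minmax}.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\kappa$ is unbounded, then so is $\gamma$ by Theorem~\ref{thm:values}, and Theorem~\ref{thm:main} rules out every constant factor. Suppose that $\kappa$ is bounded. As in~\cite{DJPSY94}, let $C_i$ be an $i$-isolating set of minimum boundary, so that $\norm{\bd(C)}\le\opt$. Choose $j$ that minimizes $\norm{e_j}$, and replace $C_j$ with $V\setminus\bigcup_{i\ne j}C_i$. The resulting cover costs at most $\norm{\bd(C)}+\norm{\bd(C)}_1\norm{e_j}\le(1+\kappa)\opt$. We finish with Lemma~\ref{lem:uncross}.
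\end{proof}

\subsection{Dependence on the Number of Vertices}

Consider the following task. We are given a graph $J$ on $N$ vertices that has a bisection of weight at most $1$. We need to find a non-empty proper subset $S$ of its vertices with small \emph{sparsity} $\delta_J(S)/(\nu(S)(1-\nu(S)))$. The algorithm of~\cite{ARV09} achieves sparsity $O(\sqrt{\log N})$. We apply our construction to the star, for which it is close to the reductions from balanced partitioning in~\cite{BFK14,CW21}.

\begin{theorem}\label{thm:arv}
Fix $p\in(1,\infty]$ and $0\le c<1/2$. Suppose that $\ell_p$-norm Multiway Cut has a polynomial-time $O(\log^cn\log^{O(1)}k)$ approximation. Then sparsity $\log^cN\,(\log\log N)^{O(1)}$ can be achieved in time $N^{O(\log\log N)}$.
\end{theorem}
\begin{proof}
Let $k=2^t$ be the smallest power of two with $k^{1-1/p}\ge\log N$. Then $t=O(\log\log N)$. Take $H=J^t$, multiply its weights by $k/t$, and join each of $k$ new terminals to each vertex of $H$ by an edge of weight $N^{-t}$. A part $P_i=\{t_i\}\cup A_i$ has boundary
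\[
\delta(P_i)=1-\nu(A_i)+(k-1)\nu(A_i)+\frac kt\,\delta_H(A_i).
\]
Applying the bisection in every coordinate splits $H$ into $k$ sets with $\nu(A_i)=1/k$ and $\delta_H(A_i)\le2t/k$. So $\opt\le4k^{1/p}$.

On this instance, the approximation ratio is $\alpha=\log^cN\,(\log\log N)^{O(1)}$. For large $N$, the returned solution has $\nu(A_i)\le4\alpha k^{1/p}/(k-1)\le1/2$ for all $i$, and so $\sum_i\nu(A_i)(1-\nu(A_i))\ge1/2$. By H\"older's inequality, $\sum_i\delta(P_i)\le4\alpha k$, and so $\sum_i\delta_H(A_i)\le4\alpha t$. Hence some non-empty $A_i$ has sparsity at most $8\alpha t$ in $H$. By Claim~\ref{clm:power}, one of its sections has sparsity at most $8\alpha t$ in $J$. We find it by trying all sections.
\end{proof}

\end{document}
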